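\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,theorem}
\usepackage{algorithm}
\usepackage{fullpage}

\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof. ]{\noindent {\bf #1 }}{\qed\medskip}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{A tight approximation threshold of $3$ for the graphic $s$-$t$ path TSP\\ with prescribed edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the graphic $s$-$t$ path Traveling Salesman Problem (TSP) when some edges are prescribed and only the added edges are paid for. Repairing parity and connectivity separately gives a $3$-approximation. We prove that no smaller factor is possible unless $\mathrm{P}=\mathrm{NP}$, and that the natural LP has integrality ratio exactly $3$. This determines the approximability of undirected Eulerian extension and of the empty distance in the stacker crane problem. In contrast, without prescribed edges, the excess of a tour over the distance from $s$ to $t$ can be approximated as well as the TSP itself, up to any $\epsilon>0$.
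\end{abstract}

\section{Introduction}

A tour must be connected and must have the right degree parities. Each requirement alone is easy to meet at minimum cost, and most approximation algorithms for the TSP rest on making the two repairs help each other. In this way Christofides \cite{Chr76} and Serdyukov \cite{Ser78} obtained the factor $\frac32$ for the metric TSP, which was lowered slightly in \cite[Karlin, Klein, and Oveis Gharan]{KKO}. For the $s$-$t$ path TSP, the factor $\frac53$ of Hoogeveen \cite{Hoo91} was first improved in \cite[An, Kleinberg, and Shmoys]{AKS15}, and Zenklusen \cite{Zen19} reached $\frac32$. Then \cite[Traub, Vygen, and Zenklusen]{TVZ22} reduced the path version to the TSP with an arbitrarily small loss.

For the graphic $s$-$t$ path TSP, the factor $\frac32$ is due to \cite[Seb\H{o} and Vygen]{SV14}. Gao \cite{Gao13} gave a short LP-based proof, in which the spanning tree is chosen so that its parity can be corrected for half of the LP value. The reduction of \cite{TVZ22}, applied to the recent algorithm of \cite[Gupta, Sohrabi, and Tun\c{c}el]{GST26}, now gives $\frac{89}{64}+\epsilon$. The known hardness factors are far below all these numbers; see, e.g., the bound $\frac{123}{122}$ in \cite{KLS15}. So it is not known how much a good choice of the tree can save.

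The same question arises when a set $R$ of edges is given and has to be completed to a tour as cheaply as possible. This is the \emph{Eulerian extension} problem (see \cite{DMNW13,HJM12}), or the problem of minimizing the deadheading of a rural postman. Its analogue for transport requests is to minimize the empty distance of a stacker crane, which Gilmore and Gomory \cite{GG64} solved on the line. If the cost of the given edges is counted in the objective, then the rural postman problem has approximation factor $\frac32$ \cite{Fre79}, and even slightly less \cite{LLLXY26}, and the stacker crane problem has factor $\frac95$ \cite{FHK78}. If only the added edges are counted, then repairing parity and connectivity separately gives the factor $3$, as in \cite{FHK78}. To our knowledge, no better factor was known, and no lower bound beyond those inherited from the TSP.

In this paper, we answer the question for this setting: in the worst case, nothing can be saved. For every $\epsilon>0$, approximating the number of added edges within $3-\epsilon$ is NP-hard, even in unweighted graphs. For closed tours and a set $R$ with even degrees, the threshold is exactly $2$, so doubling a spanning tree is optimal (Theorem~\ref{mainThm}). The LP of \cite{Gao13}, extended to prescribed edges, has the same ratios (Theorem~\ref{gapThm}). We also consider the other part of the cost that no $s$-$t$ tour can avoid, namely $\dist(s,t)$. Exempting this part from the approximation factor turns out to be harmless (Theorem~\ref{excessThm}). We do not improve any bound on the ratio of total tour lengths, either for paths or for the more general $T$-tours of \cite{Tra20}.

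Our reduction starts from the set cover gadget of \cite[Lund and Yannakakis]{LY94} and substitutes a graph repeatedly into its own edges. Such products were used for longest paths in \cite{KMR97} and for labeled paths in \cite{HMS07}, and set cover gadgets were composed recursively in \cite{HK03}. The obstacle here is that an undirected solution may add cycles at will, and a cycle is a cheaper way of connecting things than doubled edges. The key point is to make any two parallel routes serve almost the same components of $R$. Then no cycle is useful, but one level of the construction has only a tiny gap. A counting argument shows that constantly many levels restore the full gap without creating useful cycles. The dynamic program for Theorem~\ref{excessThm} applies the method of \cite{TVZ22} to the distance layers used in \cite{BCKLMM07,TV23}.

\section{Preliminaries}

Let $G=(V,E)$ be a connected graph with costs $c\ge0$. The instance is \emph{graphic} if every cost is $1$. Edge sets may contain several copies of an edge, and $+$ denotes their union with multiplicities. We write $\odd(F)$ for the set of odd-degree vertices of $F$, and $F[S]$ for the edges of $F$ with both ends in $S$. A set $F$ with $\odd(F)=T$ is a \emph{$T$-join}. The edges leaving $S\subseteq V$ form $\delta(S)$, and the edges between different parts of a partition $\mathcal W$ form $\delta(\mathcal W)$.

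Let $s,t\in V$, possibly with $s=t$, and let $R\subseteq E$ be the set of \emph{prescribed} edges. Put $T=\odd(R)\triangle\{s\}\triangle\{t\}$. An \emph{extension} is a $T$-join $F$ such that $(V,R+F)$ is connected. Equivalently, $R+F$ is a trail from $s$ to $t$ through all vertices. An extension may contain further copies of prescribed edges, at their usual cost. Let $OPT$ be the minimum cost of an extension. The case $R=\emptyset$ is the $s$-$t$ path TSP, and then we call an extension an \emph{$s$-$t$ tour}. Every extension satisfies the constraints of
\[
\begin{array}{rrcll}
\hbox{({\bf L.P.1})}\quad {\rm minimize}: & \sum_{e\in E}c_ex_e&&\\
{\rm subject~to}: & x(\delta(\mathcal W))&\ge&|\mathcal W|-1&\forall\hbox{ partition $\mathcal W$ with }\delta(\mathcal W)\cap R=\emptyset\\
& x(\delta(S))&\ge&2&\forall\,\emptyset\subsetneq S\subsetneq V,\ \delta(S)\cap R=\emptyset,\ |S\cap T|\hbox{ even}\\
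& x(\delta(S))&\ge&1&\forall\,S\subseteq V,\ |S\cap T|\hbox{ odd}\\
& x_e&\ge&0&\forall\,e\in E.
\end{array}
\]
For $R=\emptyset$ this is the LP of \cite{Gao13} without its upper bounds $x_e\le 2$, which play no role below. Denote the optimal value by $LP$.

\begin{lemma}\label{lem:upper}
An extension of cost at most $3LP$ can be found in polynomial time. If $T=\emptyset$, the factor $3$ can be replaced by $2$.
\end{lemma}
\begin{proof}
Let $K$ be a minimum cost $T$-join, and let $M$ be a minimum spanning tree of the graph $G/R$ obtained by contracting $R$. Then $K+M+M$ is an extension. The third group of constraints gives $c(K)\le LP$ \cite{EJ73}, and the first gives $c(M)\le LP$ \cite[Section 50.5]{Sch03}. If $T=\emptyset$, take $K=\emptyset$.
\end{proof}

A \emph{label cover} instance is a bipartite graph $(A_1\cup A_2,\mathcal E)$ without isolated vertices, together with a map $\pi_e:\Sigma_1\to\Sigma_2$ for each $e\in\mathcal E$. A labeling gives each vertex of $A_i$ a label in $\Sigma_i$. It \emph{satisfies} the edge $e=ab$, where $a\in A_1$, if $\pi_e$ maps the label of $a$ to the label of $b$.

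\begin{lemma}\cite{ALMSS98,Raz98}\label{lem:LC}
For every $\gamma>0$ there are finite alphabets $\Sigma_1,\Sigma_2$ for which it is NP-hard to distinguish instances where some labeling satisfies all edges from instances where every labeling satisfies at most $\gamma|\mathcal E|$ edges.
\end{lemma}

The next result is needed only in Section~\ref{sec:excess}. An \emph{interface} of a graph $H$ is a triple $\Phi=(I,T',\mathcal C)$, where $T'\subseteq I\subseteq V(H)$, $|T'|$ is even, and $\mathcal C$ is a partition of $I$. Its \emph{size} is $|I|$. A \emph{$\Phi$-tour} is a $T'$-join $F$ of $H$ such that $(V(H),F)$ becomes connected when $I$ is contracted, and each class of $\mathcal C$ lies within one component of $(V(H),F)$.

\begin{lemma}\cite{TVZ22}\label{lem:TVZ}
Suppose that the TSP has an $\alpha$-approximation algorithm, where $\alpha>1$, and fix $\beta>\alpha$ and an integer $h$. For interfaces of size at most $h$, there is a polynomial-time algorithm that decides whether a $\Phi$-tour exists and, if so, finds one of cost at most $\beta$ times the minimum. It calls the TSP algorithm only on subgraphs of $H$.
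\end{lemma}

\section{$(3-\epsilon)$-inapproximability with prescribed edges}

We first state the covering problem from which the reduction starts. A \emph{system} consists of a ground set $U$ and nonempty families $\mathcal S_1,\dots,\mathcal S_p$ of subsets of $U$, such that every element lies in some set, all sets of $\mathcal S_v$ have the same size $q_v\ge1$, and $\sum_vq_v=|U|$. A \emph{selection} consists of one set from each family. The system is \emph{exact} if some selection partitions $U$. It is \emph{$(J,\rho)$-resistant} if any $J$ or fewer selections together miss at least $\rho|U|$ elements. The next lemma is the construction of \cite{LY94}; we include the proof because we need these particular properties.

\begin{lemma}\label{lem:base}
For every integer $J\ge1$ and $\rho=\frac12 4^{-J}$, it is NP-hard to distinguish exact systems from $(J,\rho)$-resistant systems.
\end{lemma}
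\begin{proof}
Apply Lemma~\ref{lem:LC} with $\gamma=1/(2J^2)$, and let $U=\mathcal E\times\{0,1\}^{\Sigma_2}$. Each vertex gets a family, with one set for each label. For $a\in A_1$, $\sigma\in\Sigma_1$ and for $b\in A_2$, $\tau\in\Sigma_2$, these sets are
\[
\{(e,z): a\in e,\ z_{\pi_e(\sigma)}=0\}\qquad\hbox{and}\qquad\{(e,z): b\in e,\ z_\tau=1\}.
\]
The sets of a vertex $v$ have size $\deg(v)2^{|\Sigma_2|-1}$, and these sizes sum to $|U|$. An element $(e,z)$ lies in a set of the first kind if $z=0$, and in a set of the second kind otherwise. So this is a system. A labeling that satisfies all edges gives a selection that partitions $U$.

Suppose that no labeling satisfies more than $\gamma|\mathcal E|$ edges. Any $J$ selections give each vertex a list of at most $J$ labels. Call an edge good if some labels from the lists of its ends satisfy it. Labels drawn at random from the lists satisfy a good edge with probability at least $1/J^2$. Hence at most half of the edges are good. Let $e=ab$ be an edge that is not good. The element $(e,z)$ is missed if $z_{\pi_e(\sigma)}=1$ for all $\sigma$ in the list of $a$, and $z_\tau=0$ for all $\tau$ in the list of $b$. These conditions are consistent and fix at most $2J$ coordinates. Thus at least $\frac124^{-J}|U|$ elements are missed.
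\end{proof}

Fix an integer $m\ge3$ and a number $0<\rho<1$. Algorithm~\ref{alg:red} turns a system into a graphic instance. The depth $d$ is a constant and $P$ has $|E(B)|^d$ edges, so the algorithm runs in polynomial time.

\begin{algorithm}[ht]
Step 1. For each $v$, create $(m-1)q_v$ new elements and add them to every set of $\mathcal S_v$. Let $\hat U$ be the enlarged ground set, so that $|\hat U|=m|U|$.\\

Step 2. Build a graph $B$ with terminals $b_0,b_p$ as follows. For each $v$ and each enlarged set of $\mathcal S_v$, join $b_{v-1}$ to $b_v$ by a new path that has one edge for each element of the set. Color each edge by its element.\\

Step 3. Let $P_0$ be a single edge, colored by the empty word, whose ends are its terminals. Obtain $P_i$ from $B$ by replacing each edge of color $u$ by a copy of $P_{i-1}$, attached at its terminals, and putting $u$ in front of every color of this copy. The terminals of $P_i$ are those of $B$.\\

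Step 4. Take the least $d$ with $(1-\rho/m)^d\le 1/(2m)$. Let $P=P_d$, call its terminals $s$ and $t$, and let $N=|\hat U|^d$ be the number of its colors.\\

Step 5. Obtain $H$ from $P$ by subdividing each edge into a path of $m$ edges. The vertices of $P$ form one class $C_0$. For each color $\omega$ and $1\le j<m$, the $j$-th inner vertices of all paths of color $\omega$ form a class $C_{\omega,j}$. (Count from an arbitrary end of each path.)\\

Step 6. For each class $C$, add a new vertex and join it to every vertex of $C$ by two new paths of $3mN$ edges each. Let $R$ consist of the edges of these paths. Output the resulting graph $G$ with $R$, $s$ and $t$.
\caption{Reduction from systems to the graphic $s$-$t$ path TSP with prescribed edges}\label{alg:red}
\end{algorithm}

All degrees in $R$ are even and positive, so $T=\{s,t\}$. The components of $(V,R)$ correspond to the classes. We also use the \emph{closed instance}, obtained by identifying $s$ and $t$; it has $T=\emptyset$.

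For an edge set $K$ of $P_i$, let $\col(K)$ be the number of colors that occur on it. By a \emph{route} we mean a simple path between the two terminals. The routes of $B$ correspond to the selections. Each copy of $P_{i-1}$ in $P_i$ is attached at only two vertices. Hence a route of $P_i$ arises from a route of $B$ by choosing a route in each copy that it uses.

\begin{lemma}\label{lem:cycle}
Every route of $P_i$ has $|\hat U|^i$ edges. Every cycle $Z$ of $P_i$ satisfies $\col(Z)\le(1+\frac1m)\frac{|Z|}{2}$.
\end{lemma}
\begin{proof}
We use induction on $i$; the case $i=0$ is trivial. Every route of $B$ has $\sum_vmq_v=|\hat U|$ edges, which gives the first claim. For the second claim there are two cases.

\noindent\textbf{Case 1:} $Z$ lies in one copy of $P_{i-1}$. Then the induction hypothesis applies.

\noindent\textbf{Case 2:} $Z$ arises from a cycle of $B$ by choosing a route in each copy that it uses. A cycle of $B$ consists of the paths of two sets of the same family $\mathcal S_v$. So $|Z|=2mq_v|\hat U|^{i-1}$. By Step 1, the union of the two sets has at most $(m+1)q_v$ elements. Every color on $Z$ begins with one of them, and hence $\col(Z)\le(m+1)q_v|\hat U|^{i-1}$.
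\end{proof}

\begin{lemma}\label{lem:route}
If the system is exact, then some route of $P$ has each color exactly once. If the system is $(2m,\rho)$-resistant, then every route $Q$ of $P$ has $\col(Q)\le N/m$.
\end{lemma}
\begin{proof}
A selection that partitions $U$ also partitions $\hat U$. Using it in every copy at every level proves the first claim.

For the second claim, consider a word $w\in\hat U^i$ with $0\le i\le d$. The edges of $P$ whose colors begin with $w$ form copies of $P_{d-i}$. Let $X(w)$ be the number of these copies that $Q$ traverses. A color $\omega$ occurs on $Q$ if and only if $X(w)\ge1$ for every prefix $w$ of $\omega$. Call $w$ \emph{heavy} if $X(w)>2m$.

First we count the colors that have a heavy prefix. Let $w\in\hat U^i$ be heavy, with no heavy proper prefix. It is a prefix of $|\hat U|^{d-i}$ colors. By Lemma~\ref{lem:cycle}, $Q$ has $X(w)|\hat U|^{d-i}>2m|\hat U|^{d-i}$ edges with these colors. Different such words account for disjoint sets of edges, and $Q$ has $N$ edges. So at most $N/(2m)$ colors have a heavy prefix.

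Next let $w$ be a word of length less than $d$ that is not heavy. In each of its $X(w)\le2m$ traversed copies, $Q$ makes one selection. We have $X(wu)\ge1$ only if one of these selections covers $u$. Together they miss at least $\rho|U|=(\rho/m)|\hat U|$ elements. So at most $(1-\rho/m)|\hat U|$ elements $u$ have $X(wu)\ge1$. Applying this at each of the $d$ positions, at most $(1-\rho/m)^dN\le N/(2m)$ colors occur on $Q$ and have no heavy prefix. Adding the two counts completes the proof.
\end{proof}

\begin{lemma}\label{lem:gap}
If the system is exact, then $OPT\le mN$ in both instances. If the system is $(2m,\rho)$-resistant, then $OPT\ge(3m-7)N$ in the instance with $s\ne t$, and $OPT\ge(2m-6)N$ in the closed instance.
\end{lemma}
\begin{proof}
For an exact system, take the route of Lemma~\ref{lem:route}. Its subdivision has $mN$ edges and visits every class. Hence it is an extension of both instances.

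Now let the system be resistant, and let $F$ be an extension. We may assume $|F|<3mN$. The inner vertices of a path from Step 6 have even degree in $F$, so the multiplicities in $F$ of its edges all have the same parity. They are even, since $|F|<3mN$. It follows that the multiplicities along each path from Step 5 also have the same parity. Let $K\subseteq E(P)$ be the set of edges whose paths have odd multiplicities. Then $\odd(K)=\{s,t\}$ in $P$, except that $\odd(K)=\emptyset$ is also possible in the closed instance.

Let $\omega$ be a color that does not occur on $K$. The set $F$ contains a spanning tree of $G/R$, which we root at the component of $C_0$. The parent edges of the $m-1$ components of the classes $C_{\omega,j}$ are distinct. They lie on paths of color $\omega$, so each has multiplicity at least $2$. Therefore
\begin{equation}\label{eq:F}
|F|\ge m|K|+2(m-1)(N-\col(K))\ge(m-1)\bigl(|K|+2(N-\col(K))\bigr).
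\end{equation}
Write $K=Q+Z$, where $Z$ is an edge-disjoint union of cycles of $P$, and $Q$ is a route if $\odd(K)=\{s,t\}$ and is empty otherwise. We claim that
\begin{equation}\label{eq:Z}
|Z|+2(N-\col(K))\ge\Bigl(2-\frac4m\Bigr)N.
\end{equation}
This is clear if $|Z|\ge2N$. Otherwise, Lemmas~\ref{lem:cycle} and~\ref{lem:route} give
\[
2\col(K)\le2\col(Q)+2\col(Z)\le\frac{2N}m+|Z|+\frac{|Z|}m\le|Z|+\frac{4N}m,
\]
which proves \eqref{eq:Z}. By \eqref{eq:F} and \eqref{eq:Z}, we get $|F|\ge(m-1)(|Q|+(2-\frac4m)N)$. This is always at least $(2m-6)N$. If $s\ne t$, then $|Q|=N$, and it is at least $(3m-7)N$.
\end{proof}

\begin{theorem}\label{mainThm}
For every $\epsilon>0$, it is NP-hard to approximate the minimum extension within a factor of $3-\epsilon$, even for graphic instances in which all degrees in $R$ are even. If in addition $s=t$, it is NP-hard to approximate it within $2-\epsilon$. Both factors $3$ and $2$ are achieved in polynomial time, for arbitrary nonnegative costs.
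\end{theorem}
\begin{proof}
Choose $m\ge\max\{3,8/\epsilon\}$, and take $\rho$ from Lemma~\ref{lem:base} with $J=2m$. By Lemma~\ref{lem:gap}, Algorithm~\ref{alg:red} maps exact and resistant systems to instances whose optimal values are separated by a factor of $3-\frac7m$, or $2-\frac6m$ in the closed case. The algorithms are given by Lemma~\ref{lem:upper}.
\end{proof}

\begin{theorem}\label{gapThm}
The integrality ratio of (L.P.1) is exactly $3$, and it is exactly $2$ on instances with $T=\emptyset$. Both statements also hold for graphic instances.
\end{theorem}
\begin{proof}
The upper bounds are in Lemma~\ref{lem:upper}. For the lower bounds, let $Y$ be the set of all $2m$-element subsets of $\{1,\dots,4m\}$, and let $U=Y\times Y$. Take two families, with the sets $\{(y,y'):i\in y\}$ and $\{(y,y'):i\in y'\}$ respectively, for $1\le i\le4m$. Each set has size $|U|/2$. Any $2m$ selections miss an element, because $y$ and $y'$ can avoid the selected indices. So the system is $(2m,1/|U|)$-resistant. By Lemma~\ref{lem:gap}, it suffices to show that $LP\le mN$ in the resulting instances and to let $m$ grow.

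Each element of $U$ lies in half of the sets of each family. Hence a uniformly random selection covers each element of $\hat U$ once in expectation. Making independent random selections in all copies at all levels gives a random route of $P$ that contains each color once in expectation. Let $x$ be the expected incidence vector of its subdivision. Then $x(E)=mN$, and $x$ satisfies the third group of constraints, as it is a convex combination of $T$-joins.

Contract $R$ and merge parallel edges, adding their $x$-values. The support of $x$ becomes a union of $N$ cycles of length $m$ that meet in the component of $C_0$, and every edge of these cycles has value $1$. So $x(\delta(S))\ge2$ whenever $\emptyset\subsetneq S\subsetneq V$ and $\delta(S)\cap R=\emptyset$. This gives the second group of constraints, and summing over the parts of $\mathcal W$ gives the first.
\end{proof}

In the \emph{rural postman problem}, one seeks a closed walk that traverses every edge of $R$. Its \emph{deadheading} is its cost minus $c(R)$. In the \emph{stacker crane problem}, one is given requests $(a_i,b_i)$ in a metric space and seeks a cyclic order of them. Its \emph{empty distance} is the sum of the distances from each $b_i$ to the origin of the next request.

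\begin{corollary}
The minimum deadheading and the minimum empty distance can both be approximated within a factor of $3$. For every $\epsilon>0$, approximating either within $3-\epsilon$ is NP-hard. This holds for the rural postman problem in unweighted graphs, and for the stacker crane problem in the metrics of unweighted series-parallel graphs.
\end{corollary}
\begin{proof}
For the rural postman problem, apply Lemma~\ref{lem:upper} with $s=t$ to the metric completion on the ends of $R$. For hardness, add to $G$ one more prescribed path of $3mN$ edges between $s$ and $t$. As in Lemma~\ref{lem:gap}, a set of fewer than $3mN$ deadheading edges has even multiplicities on this path. After these copies are removed, it is an extension of the original instance, because $s$ and $t$ already lie in the same component of $R$. Conversely, every extension of the original instance is a feasible set of deadheading edges.

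For the stacker crane problem, the factor $3$ comes from the procedure of \cite{FHK78}. Take a minimum cost assignment of destinations to origins. Add, in both directions, the edges of a minimum spanning tree of the instance with each request contracted. The assignment and the tree each cost at most the optimum, and an Euler circuit gives the order.

For hardness, use the metric of the series-parallel graph $H$. For each class $\{v_1,\dots,v_q\}$ create the requests $(v_1,v_2),\dots,(v_q,v_1)$, and add the request $(t,s)$. For an exact system, the requests and the subdivided route of Lemma~\ref{lem:route}, directed from $s$ to $t$, form a connected Eulerian digraph. So the empty distance is at most $mN$. Conversely, replace the empty moves of any cyclic order by shortest paths in $H$. These paths form an $\{s,t\}$-join. They connect all classes, since each class contains a request and no request leaves its class. Hence they form an extension, and Lemma~\ref{lem:gap} applies.
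\end{proof}

\section{$(\alpha+\epsilon)$-approximation algorithm for the excess}\label{sec:excess}

In this section, $R=\emptyset$ and $s\ne t$, and the costs are arbitrary nonnegative numbers. Let $D=\dist(s,t)$. The \emph{excess} of an $s$-$t$ tour is its cost minus $D$. Doubling the edges of a minimum spanning tree that are not on its $s$-$t$ path approximates the minimum excess within a factor of $2$. The cost guarantee $(\alpha+\epsilon)OPT$ of \cite{TVZ22} does not by itself give any factor for the excess. We show how to obtain one from Lemma~\ref{lem:TVZ}.

Let $0=\theta_0<\theta_1<\dots<\theta_r=D$ be the distinct values of $\min\{\dist(s,v),D\}$. For $1\le i\le r$, put $w_i=\theta_i-\theta_{i-1}$ and $U_i=\{v:\dist(s,v)<\theta_i\}$. Also put $U_0=\emptyset$ and $U_{r+1}=V$. Fix an integer $k\ge1$ and an optimal tour $F^*$. Call an index $i$ \emph{thin} if $|F^*\cap\delta(U_i)|\le k$; in particular, $0$ and $r+1$ are thin. Let $X$ consist of the edges of $F^*$ that lie in $\delta(U_i)$ for some thin $i$.

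\begin{lemma}\label{lem:thin}
We have $c(X)\ge D-(OPT-D)/k$.
\end{lemma}
\begin{proof}
By the triangle inequality, each edge $e$ satisfies $c_e\ge\sum_{i:e\in\delta(U_i)}w_i$. For $1\le i\le r$, the set $U_i$ separates $s$ from $t$, so $F^*$ has an edge in $\delta(U_i)$. Let $\bar w$ be the sum of the $w_i$ over the indices that are not thin. Since $\sum_iw_i=D$, we obtain $c(X)\ge D-\bar w$ and $OPT\ge D+k\bar w$.
\end{proof}

A \emph{state} is a triple $(i,Y,\mathcal C)$. Here $Y$ consists of at most $k$ edges of $\delta(U_i)$, and $\mathcal C$ is a partition of the set $I$ of those vertices of $U_i$ that are ends of $Y$ or belong to $\{s,t\}$. A \emph{solution} of the state is a $\Phi$-tour of $G[U_i]$ for
\[
\Phi=\bigl(I,\ (\odd(Y)\triangle\{s,t\})\cap U_i,\ \mathcal C\bigr).
\]
The solutions of the \emph{final state} $(r+1,\emptyset,\{\{s,t\}\})$ are exactly the $s$-$t$ tours. For fixed $k$ and $\beta>\alpha$, Algorithm~\ref{alg:dp} runs in polynomial time, because there are polynomially many states and interfaces.

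\begin{algorithm}[ht]
Step 1. Store the empty set for the state with $i=0$.\\

Step 2. For $i=1,\dots,r+1$, form candidates as follows. Take a state $(j,Y',\mathcal C')$ with $j<i$ and a stored solution $F'$. Take an interface $\Psi$ of $G[U_i\setminus U_j]$ of size at most $2k+2$ that has a $\Psi$-tour, and compute a $\beta$-approximate $\Psi$-tour $F_\Psi$ by Lemma~\ref{lem:TVZ}. The candidate is $F'+Y'[U_i]+F_\Psi$. For each state with index $i$, store the cheapest candidate that solves it, if there is one.\\

Step 3. Output the solution stored for the final state.
\caption{Approximation of the excess for the $s$-$t$ path TSP}\label{alg:dp}
\end{algorithm}

\begin{lemma}\label{lem:dp}
Algorithm~\ref{alg:dp} outputs an $s$-$t$ tour of cost at most $\beta\,OPT-(\beta-1)c(X)$.
\end{lemma}
\begin{proof}
For a thin index $i$, let $Y_i=F^*\cap\delta(U_i)$, and let $I_i$ be the corresponding set $I$. Let $\mathcal C_i$ be the partition of $I_i$ given by the components of $(U_i,F^*[U_i])$. Since $F^*$ is connected, $F^*[U_i]$ solves the state $(i,Y_i,\mathcal C_i)$. We prove by induction that a solution is stored for this state and has cost at most
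\[
\beta\,c(F^*[U_i])-(\beta-1)\,c(X[U_i]).
\]
This is trivial for $i=0$, and for $i=r+1$ it proves the lemma.

Let $j<i$ be consecutive thin indices, and put $W=U_i\setminus U_j$. Let $I_W$ consist of the vertices of $W$ that are ends of $Y_j+Y_i$ or belong to $\{s,t\}$. Then $|I_W|\le2k+2$. The set $I_W$ contains $\odd(F^*[W])$ and meets every component of $(W,F^*[W])$. So $F^*[W]$ is a $\Psi$-tour for $\Psi=(I_W,\odd(F^*[W]),\mathcal C_W)$, where $\mathcal C_W$ is given by these components. Let $F'$ be the solution stored for $(j,Y_j,\mathcal C_j)$, and compare
\[
F^*[U_i]=F^*[U_j]+Y_j[U_i]+F^*[W]\qquad\hbox{with}\qquad F=F'+Y_j[U_i]+F_\Psi.
\]
They have the same odd-degree vertices. Two vertices of $I_j\cup I_W$ that are connected in $F^*[U_i]$ are also connected in $F$, because a path between them splits into edges of $Y_j$ and pieces whose ends lie in one class of $\mathcal C_j$ or $\mathcal C_W$. In $F$, every vertex of $U_i$ is connected to a vertex of $I_j\cup I_W$. Finally, $I_i\subseteq I_j\cup I_W$. Hence the candidate $F$ solves $(i,Y_i,\mathcal C_i)$. The cost bound follows from the induction hypothesis, from $c(F_\Psi)\le\beta\,c(F^*[W])$, and from $X[U_i]=X[U_j]+Y_j[U_i]$.
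\end{proof}

\begin{theorem}\label{excessThm}
If the TSP has an $\alpha$-approximation algorithm, where $\alpha>1$, then for every $\epsilon>0$ an $s$-$t$ tour of cost at most
\[
\dist(s,t)+(\alpha+\epsilon)\bigl(OPT-\dist(s,t)\bigr)
\]
can be found in polynomial time. For graphic instances, an $\alpha$-approximation algorithm for the graphic TSP suffices.
\end{theorem}
\begin{proof}
Take $\beta=\alpha+\epsilon/2$ and $k\ge2(\beta-1)/\epsilon$. By Lemmas~\ref{lem:thin} and~\ref{lem:dp}, the output of Algorithm~\ref{alg:dp} has cost at most
\[
\beta\,OPT-(\beta-1)\Bigl(D-\frac{OPT-D}{k}\Bigr)=D+\Bigl(\beta+\frac{\beta-1}{k}\Bigr)(OPT-D).
\]
The TSP algorithm is called only on subgraphs of $G$, which proves the last statement.
\end{proof}

\begin{remark}
By \cite{KKO} and \cite{GST26}, the excess can be approximated within a factor below $\frac32$ in general, and within $\frac{89}{64}+\epsilon$ in the graphic case. No such bound holds relative to (L.P.1). On a cycle of $2D$ unit edges with $s$ and $t$ opposite, $LP\le2D$ and $OPT=3D-2$, so $(OPT-D)/(LP-D)\ge 2-2/D$. Thus the LP gap of $2$ for the excess can be overcome in polynomial time, while the gap of $3$ for prescribed edges cannot, unless $\mathrm{P}=\mathrm{NP}$.
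\end{remark}

\end{document}
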